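\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\reg}{reg}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Hadwiger--Debrunner theorem for Leray complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification.} 52A35, 05E45, 13F55, 05C15}
\thanks{\textit{Key words and phrases.} Leray complex, $(p,q)$-property, good cover, join, Castelnuovo--Mumford regularity.}

\begin{abstract}
We prove that the theorem of Hadwiger and Debrunner on piercing convex sets holds for all $d$-Leray complexes, in its full range and with the same optimal bound. Namely, if such a complex has the $(p,q)$-property and $(d-1)p<d(q-1)$, then its vertices are covered by $p-q+1$ faces. Consequently, the theorem holds for good covers in $\RR^d$. We also deduce that if a hypergraph is not $s$-colorable and its edge ideal has regularity at most $d+1$, then the $s$-th symbolic power of this ideal contains a squarefree monomial of degree at most $ds+1$.
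\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

\noindent The $(p,q)$-property goes back to a paper of Hadwiger and Debrunner from 1957, \cite{HD}. A finite family of at least $p$ nonempty sets has the \textbf{$(p,q)$-property} if among any $p$ of its members some $q$ have a common point. It was shown in \cite{HD} that such a family of convex sets in $\RR^d$ can be pierced by $p-q+1$ points whenever $(d-1)p<d(q-1)$. The case $p=q=d+1$ is Helly's theorem. Alon and Kleitman \cite{AK} proved that a bounded number of points suffices for all $p\geq q\geq d+1$. For later work on this number, see \cite{BK}, \cite{Ke} and \cite{KST}.

Many Helly-type theorems use convexity only through the fact that the nerve of the family is $d$-Leray, that is, its Stanley--Reisner ring has regularity at most $d$. This was proved for the colorful Helly theorem by Kalai and Meshulam \cite{KM}, and for the fractional Helly theorem and the Alon--Kleitman theorem by Alon, Kalai, Matou\v{s}ek and Meshulam \cite{AKMM}. The method of \cite{AKMM} does not give the exact bound $p-q+1$. The usual proof of that bound picks an extreme point of an intersection of $d$ members. It works for abstract families with a suitable ordering (see \cite{DS}), and for complexes which are $d$-collapsible in the sense of Wegner \cite{W}. But a $d$-Leray complex need not be $d$-collapsible, even if it is the nerve of a good cover in the plane, \cite{T1}. To our knowledge, it has remained open whether the exact theorem holds for Leray complexes or for good covers. Here we show that it does. Instead of looking for an extreme face, we construct a chain map from a simplex to the $s$-fold join of the complex, where $s=p-q+1$, and we read off all $s$ faces at once.

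Section~\ref{Preliminaries} fixes the notation and explains how such chain maps produce coverings. In Section~\ref{Main}, we state the main theorems and prove them in three steps. We first treat the join of two copies of a complex, by an explicit formula involving Bernoulli polynomials. Then we treat the join of any number of copies when the complex has few small nonfaces. Finally, we reduce the general case to these two.

Throughout, $d$ and $s$ are positive integers, and all vector spaces and homology groups are over $\QQ$.

\section{Preliminaries}\label{Preliminaries}

\noindent Let $K$ be a simplicial complex on a finite vertex set $V$, so that $\emptyset$ and all singletons are faces. We write $K[X]$ for the subcomplex induced on $X\subseteq V$. We say that $X$ is \textbf{$s$-colorable} if it is a union of $s$ faces of $K$. A \textbf{cover} of $X$ is a set $C\subseteq X$ with $X\setminus C\in K$, and $\tau(X)$ denotes the least size of a cover of $X$. The function $\tau$ is monotone, it drops by at most one when a vertex is deleted, and $\tau(X\cup Y)\geq\tau(X)+\tau(Y)$ for disjoint sets $X$ and $Y$. The complex $K$ has the \textbf{$(p,q)$-property} if $|V|\geq p$ and $\tau(X)\leq p-q$ whenever $|X|=p$. The sets $X$ with $\tau(X)\leq 1$ form a complex $T_1(K)$, which is one of the tolerance complexes of \cite{KL}.

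The complex $K$ is \textbf{$d$-Leray} if $\widetilde H_i(K[X])=0$ for all $X\subseteq V$ and all $i\geq d$. In that case every minimal nonface has at most $d+1$ elements. By the universal coefficient theorem, a complex which is $d$-Leray over $\mathbb{Z}$ or over some field is $d$-Leray over $\QQ$. So our results hold for these coefficients too.

Let $\Lambda(X)$ be the exterior algebra on a set $X$, with generators of degree one, and put $\Lambda=\Lambda(V)$. We order $V$ and identify a subset of $V$ with the product of its elements in increasing order. Let $\iota_v$ be the graded derivation of $\Lambda$ with $\iota_v(v)=1$ and $\iota_v(w)=0$ for $w\neq v$, and let $\partial=\sum_v\iota_v$. The faces of $K$ span a subcomplex $C(K)$ of $(\Lambda,\partial)$. We grade it by cardinality, so that $H_j(C(K))=\widetilde H_{j-1}(K)$. The complex $\Lambda(X)$ is acyclic if $X\neq\emptyset$.

We regard $\Lambda^{\otimes s}$ as the exterior algebra on $s$ copies $v^{(1)},\ldots,v^{(s)}$ of each vertex $v$. The multiplication map $\mu:\Lambda^{\otimes s}\to\Lambda$ is a chain map. The subcomplex $C(K)^{\otimes s}$ is the chain complex of the $s$-fold \textbf{join} of $K$. If $K$ is $d$-Leray, then the K\"unneth formula gives
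\begin{equation}\label{Kunneth}
H_j\big(C(K[X])^{\otimes s}\big)=0\ \text{ for } j>ds,\qquad
H_{ds}\big(C(K[X])^{\otimes s}\big)=H_d\big(C(K[X])\big)^{\otimes s}.
\end{equation}

Let $T$ be a simplicial complex on $V$, and let $M$ be a subcomplex of $\Lambda^{\otimes s}$ spanned by monomials. Put $M[X]=M\cap\Lambda(X)^{\otimes s}$. A linear map $\varphi:C(T)\to\Lambda^{\otimes s}$ is \textbf{local} if $\varphi(X)\in\Lambda(X)^{\otimes s}$ for all $X\in T$. A \textbf{splitting} of $T$ in $M$ is a local chain map $\varphi:C(T)\to M$ of degree zero with $\varphi(1)=1$. As in the method of acyclic carriers, a splitting defined on all proper subsets of $X$ extends to $X$ as soon as the cycle $\varphi(\partial X)$ is a boundary in $M[X]$.

\begin{lem}\label{extension}
Let $D\geq 0$, and suppose that $H_j(M[X])=0$ for all $X\subseteq V$ and all $j>D$. Then every splitting in $M$ defined on the sets with at most $D+1$ elements extends to a splitting $\varphi:\Lambda\to M$, and $\mu\varphi(V)=V$. In particular, $M$ contains a monomial $Y_1\otimes\cdots\otimes Y_s$ such that $V$ is the disjoint union of $Y_1,\ldots,Y_s$.
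\end{lem}

\begin{proof}
If $|X|>D+1$, then the cycle $\varphi(\partial X)$ has degree greater than $D$. So the extension exists by induction on $|X|$. By locality, $\mu\varphi(X)=a_XX$ for some scalars $a_X$. Since $\mu\varphi$ is a chain map, $a_X=a_{X\setminus v}$ for all $v\in X$. Hence $a_V=a_\emptyset=1$.
\end{proof}

\section{The piercing number of Leray complexes}\label{Main}

\noindent We begin with the two known results that we want to bring together. Neither is used in the proofs.

\begin{thm}\cite{HD}
Let $p\geq q$ and $(d-1)p<d(q-1)$. Then every finite family of convex sets in $\RR^d$ with the $(p,q)$-property can be pierced by $p-q+1$ points.
\end{thm}

\begin{thm}\cite{AKMM}
For $p\geq q\geq d+1$, there is a number $c(p,q,d)$ such that the vertex set of every $d$-Leray complex with the $(p,q)$-property is a union of $c(p,q,d)$ faces.
\end{thm}

Our main theorems are as follows.

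\begin{thm}\label{main}
Let $p\geq q$ and $(d-1)p<d(q-1)$. Then the vertex set of every $d$-Leray complex with the $(p,q)$-property is a union of $p-q+1$ faces.
\end{thm}

\begin{thm}\label{main2}
Let $K$ be a $d$-Leray complex on $V$ such that
\begin{equation}\label{hyp}
\tau(X)\leq s-1\quad\text{for all } X\subseteq V \text{ with } |X|\leq ds+1.
\end{equation}
Then $V$ is $s$-colorable.
\end{thm}

We record two consequences before turning to the proofs. A \textbf{good cover} in $\RR^d$ is a finite family of open sets such that every nonempty intersection of members is contractible.

\begin{cor}\label{good}
Let $p\geq q$ and $(d-1)p<d(q-1)$. Then every good cover in $\RR^d$ with the $(p,q)$-property can be pierced by $p-q+1$ points.
\end{cor}

\begin{proof}
The nerve of a good cover in $\RR^d$ is $d$-Leray, by the nerve theorem (see \cite{T}). Apply Theorem~\ref{main} to it.
\end{proof}

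\begin{cor}\label{algebra}
Let $\mathcal{H}$ be a hypergraph whose edges have at least two vertices, and let $I$ be its edge ideal over any field. Suppose that $\reg(I)\leq d+1$ and that every coloring of the vertices with $s$ colors has a monochromatic edge. Then $I^{(s)}$ contains a squarefree monomial of degree at most $ds+1$.
\end{cor}

\begin{proof}
Let $K$ be the complex with Stanley--Reisner ideal $I$. It is $d$-Leray by Hochster's formula (see \cite{KM1}). By Theorem~\ref{main2}, some set $X$ with $|X|\leq ds+1$ has at least $s$ elements outside every facet of $K$. So $\prod_{v\in X}x_v$ lies in the $s$-th power of every minimal prime of $I$.
\end{proof}

\begin{rem}
{\em The number $p-q+1$ cannot be lowered: take $p-q+1$ disjoint balls and repeat one of them $q$ times. Also, $ds+1$ cannot be replaced by $ds$ in \eqref{hyp} in general, since there are convex sets in the plane with the $(4,3)$-property which cannot be pierced by two points (see \cite[Section~6.4]{T}).}
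\end{rem}

\subsection{The join of two copies}\label{Two}

The aim of this subsection is the following result, which needs no assumption on the homology of $K$.

\begin{prop}\label{two}
For every complex $K$, there is a splitting $\psi$ of $T_1(K)$ in $C(K)\otimes C(K)$.
\end{prop}

We need some notation for the proof. Put $T=T_1(K)$ and
$$N=C(K)\otimes\Lambda+\Lambda\otimes C(K).$$
In $\Lambda\otimes\Lambda$, let $q_v=v^{(1)}v^{(2)}$ and $q_A=\prod_{v\in A}q_v$. These elements are central, and $\partial q_v=v^{(2)}-v^{(1)}$. Let $\varphi_t$ be the algebra homomorphism on $\Lambda$ given by $v\mapsto(1-t)v^{(1)}+tv^{(2)}$. It is a chain map which depends polynomially on $t$. Put $h_t=\sum_vq_v\varphi_t\iota_v$. Since $\partial\iota_v=-\iota_v\partial$, we have
\begin{equation}\label{homotopy}
\partial h_t+h_t\partial=\sum_v\big(v^{(2)}-v^{(1)}\big)\varphi_t\iota_v=\frac{d}{dt}\varphi_t.
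\end{equation}

For $X\in T\setminus K$, let $\kappa(X)=\{v\in X:X\setminus v\in K\}$. This set is nonempty, and $\kappa(X)\subseteq\kappa(X')$ for every nonface $X'\subseteq X$. Let $E$ be the vector space with a basis of symbols $[A,Y]$, where $A$ and $Y$ are disjoint sets with $A\cup Y\in T\setminus K$ and $A\subseteq\kappa(A\cup Y)$. The symbol $[A,Y]$ has degree $2|A|+|Y|$ and \textbf{support} $A\cup Y$. We extend the notation linearly in $Y$, and we read a symbol as zero if its support is a face of $K$. Define
$$\delta[A,Y]=[A,\partial Y]+\sum_{a\in A}[A\setminus a,\,aY].$$
Since $\partial(aY)+a\,\partial Y=Y$, we get $\delta^2[A,Y]=\sum_{a\in A}[A\setminus a,Y]$. This is zero because $A\subseteq\kappa(A\cup Y)$. Let $E[X]$ be the subcomplex spanned by the symbols whose support lies in $X$.

\begin{lem}\label{acyclic}
The complex $E[X]$ is acyclic for all $X\in T$.
\end{lem}

\begin{proof}
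Filter $E[X]$ by the size of the support. The associated graded complex is a direct sum over the nonfaces $X'\subseteq X$. The summand of $X'$ is isomorphic to $\Lambda(\kappa(X'))$, with multiplication by $\sum_{a\in\kappa(X')}a$ as differential. It is exact, since $\kappa(X')\neq\emptyset$.
\end{proof}

Let $B_m(t)$ be the Bernoulli polynomials. Thus $B_0=1$, $B_m'=mB_{m-1}$, and $B_m(0)=B_m(1)$ for $m\geq 2$. For a set $A$ with $m$ elements, put $P_A=B_m$ if $A\in K$, and $P_A=B_m-B_m(0)$ otherwise. Define $G:E\to\Lambda\otimes\Lambda$ on the basis by
$$G[A,Y]=q_A\int_0^1P_A(t)\,h_t(Y)\,dt.$$
If $A\cup Y\in K$, then the right-hand side lies in $N$. So, modulo $N$, the formula also holds for the symbols that we read as zero.

\begin{lem}\label{Bernoulli}
We have $\partial G+G\delta\equiv 0$ modulo $N$.
\end{lem}

\begin{proof}
Let $[A,Y]$ be a basis element with support $X$, and let $m=|A|$. For $a\in A$ we have $X\setminus a\in K$. So a monomial of $\Lambda(X)^{\otimes2}$ lies in $N$ unless it contains both $a^{(1)}$ and $a^{(2)}$. Hence $(\partial q_A)h_t(Y)\equiv 0$, and \eqref{homotopy} gives
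$$\partial G[A,Y]+G[A,\partial Y]\equiv q_A\int_0^1P_A(t)\,\frac{d}{dt}\varphi_t(Y)\,dt.$$
For $a\in A$, we have $A\setminus a\in K$ and $h_t(aY)=q_a\varphi_t(Y)-\varphi_t(a)h_t(Y)$. Each monomial of the second term contains only one copy of $a$. Therefore
$$G[A\setminus a,\,aY]\equiv q_A\int_0^1B_{m-1}(t)\,\varphi_t(Y)\,dt.$$
Adding up and using $P_A'=mB_{m-1}$, we get
$$(\partial G+G\delta)[A,Y]\equiv P_A(1)\,q_A\varphi_1(Y)-P_A(0)\,q_A\varphi_0(Y).$$
If $A\in K$, then $q_A\varphi_1(Y)=\pm A\otimes X$ and $q_A\varphi_0(Y)=\pm X\otimes A$ both lie in $N$. If $A\notin K$, then $m\geq2$, and so $P_A(0)=P_A(1)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{two}]
The map $j:C(T)\to E$ with $j(X)=[\emptyset,X]$ is a chain map. By Lemma~\ref{acyclic} and induction on $|X|$, there is a map $k:C(T)\to E$ of degree one with $k(X)\in E[X]$ and $j=\delta k+k\partial$. Put $g=Gk$ and $h=\int_0^1h_t\,dt$. These maps are local, and Lemma~\ref{Bernoulli} gives
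$$h\equiv Gj\equiv g\partial-\partial g\pmod N$$
on $C(T)$. Sorting monomials, we can write $h+\partial g-g\partial=u+w$, where $u$ and $w$ are local maps of degree one with values in $\Lambda\otimes C(K)$ and $C(K)\otimes\Lambda$, respectively. By \eqref{homotopy},
$$\varphi_1-\varphi_0=\partial h+h\partial=(\partial u+u\partial)+(\partial w+w\partial).$$
Now put
$$\psi=\varphi_0+\partial u+u\partial=\varphi_1-\partial w-w\partial.$$
The first expression takes values in $\Lambda\otimes C(K)$ and the second in $C(K)\otimes\Lambda$. So $\psi$ is a local chain map into $C(K)\otimes C(K)$. Finally, $u(1)=0$ by locality, so $\psi(1)=1$.
\end{proof}

\begin{cor}\label{s=2}
Theorem~\ref{main2} holds for $s\leq 2$.
\end{cor}

\begin{proof}
For $s=1$, use that minimal nonfaces have at most $d+1$ elements. For $s=2$, all sets with at most $2d+1$ elements belong to $T_1(K)$. Apply Proposition~\ref{two}, \eqref{Kunneth} and Lemma~\ref{extension}.
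\end{proof}

\subsection{Complexes with few small nonfaces}\label{Few}

We now pass to joins with more factors. We allow one color class to be a nonface with $d$ elements, and then we compute the total coefficient of the colorings in which this happens.

\begin{prop}\label{count}
Let $s\geq3$, and let $K$ be a $d$-Leray complex which satisfies \eqref{hyp} and whose vertex set is not $s$-colorable. Suppose that every nonface has at least $d$ elements, and that the set $\cS$ of nonfaces with exactly $d$ elements has no two disjoint members. Then we have \\
{\em{(a)}} $s\,|\cS|=\binom{ds}{d}$. \\
{\em{(b)}} If $\tau(X)\leq1$ whenever $|X|\leq2d$, then also $(s-2)\,|\cS|=\binom{ds}{d}$.
\end{prop}

We prove the two parts together. Divide the $s$ tensor factors into $k$ \textbf{blocks}. For (a), every factor is a \textbf{single} block. For (b), the first two factors form a \textbf{double} block and the others are single. The \textbf{capacity} $c_i$ of the $i$-th block is $d$ if it is single and $2d$ if it is double. Thus $\sum_i c_i=ds$.

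Write $(c)_m=c(c-1)\cdots(c-m+1)$. For $|X|\leq ds$, define $U(X)\in\Lambda^{\otimes k}$ by
$$U(X)=\sum_{\chi:X\to\{1,\ldots,k\}}\omega(\chi)\prod_{v\in X}v^{(\chi(v))},\qquad
\omega(\chi)=\frac{\prod_i(c_i)_{|\chi^{-1}(i)|}}{(ds)_{|X|}}.$$
These are the weights of sampling without replacement; similar weights appear in Grigoriev's work on the knapsack problem \cite{G}. If $|X|<ds$, then $\omega(\chi)$ is the sum of the weights of the $k$ extensions of $\chi$ to one more vertex. Hence $U$ is a chain map. Moreover, $\omega(\chi)=0$ if some block receives more vertices than its capacity. So we may follow $U$ by the tensor product $\Psi$ of the identity maps on the single blocks and the map $\psi$ of Proposition~\ref{two} on the double block. Put $\varphi=\Psi U$. This is a local chain map into $\Lambda^{\otimes s}$, defined on the sets with at most $ds$ elements.

The construction of $\varphi$ makes sense for any positive number of blocks, and so does the next lemma.

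\begin{lem}\label{boundary}
Let $|X|=ds+1$ and $\tau(X)\leq s-1$. Let $L$ be a complex on $X$ which contains $K[X]$ and all $d$-subsets of $X$. Then $\varphi(\partial X)$ is a boundary in $C(L)^{\otimes s}$.
\end{lem}

\begin{proof}
Choose a face $F\subseteq X$ of $K$ with $|X\setminus F|\leq s-1$, and a vertex $f\in F$. For $f\notin Y$ we have $\partial(fY)=\prod_{v\in Y}(v-f)$. In degree $ds$, the map $U$ is a scalar multiple of the component of multidegree $(c_1,\ldots,c_k)$ of the algebra homomorphism $v\mapsto\sum_iv^{(i)}$. Apply it to $\partial X=\pm\prod_{v\in X\setminus f}(v-f)$. We see that $U(\partial X)$ is a linear combination of the tensors
$$\partial(fY_1)\otimes\cdots\otimes\partial(fY_k),$$
where $Y_1,\ldots,Y_k$ partition $X\setminus f$ and $|Y_i|=c_i$. After applying $\Psi$, each factor is a cycle in $C(L)$ or in $C(L)^{\otimes2}$.

Only $s-1$ vertices can lie outside $F$. So either $Y_i\subseteq F$ for some single block, or there is a double block and $|Y_1\setminus F|\leq1$. In the first case, $\partial(fY_i)$ is a boundary in $C(L)$. In the second case, $Y_1\cup f\in T_1(K)$, so $\psi(\partial(fY_1))=\partial\psi(fY_1)$ is a boundary in $C(L)^{\otimes2}$. A tensor product of cycles, one of which is a boundary, is a boundary.
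\end{proof}

\begin{proof}[Proof of Proposition~\ref{count}]
For $1\leq i\leq s$ and $e\in\cS$, we say that a monomial $Y_1\otimes\cdots\otimes Y_s$ has \textbf{type} $(i,e)$ if $Y_i=e$ and all the other $Y_l$ are faces of $K$ disjoint from $e$. Let $M$ be spanned by $C(K)^{\otimes s}$ and the monomials of all these types. It is a subcomplex of $\Lambda^{\otimes s}$, and for each $X$ there is a short exact sequence
$$0\longrightarrow C(K[X])^{\otimes s}\longrightarrow M[X]\longrightarrow
\bigoplus_{(i,e),\ e\subseteq X}C(K[X\setminus e])^{\otimes(s-1)}\longrightarrow0,$$
where the last term is shifted up by $d$ in degree. By \eqref{Kunneth}, $H_j(M[X])=0$ for $j>ds$. The map $\varphi$ takes values in $M$, because different blocks receive disjoint sets and $\cS$ has no two disjoint members.

We claim that $z=\varphi(\partial X)$ is a boundary in $M[X]$ when $|X|=ds+1$. The part of $z$ of type $(i,e)$ is zero unless $e\subseteq X$ and the $i$-th factor is a single block. In that case, after removing the factor $e$, it is a scalar multiple of $\varphi'(\partial(X\setminus e))$, where $\varphi'$ is built from the remaining blocks. Now $|X\setminus e|=d(s-1)+1$ and $\tau(X\setminus e)\leq\tau(X)-1\leq s-2$, and all $d$-subsets of $X\setminus e$ are faces of $K$. So $\varphi'(\partial(X\setminus e))$ is a boundary in $C(K[X\setminus e])^{\otimes(s-1)}$, by Lemma~\ref{boundary}. By the exact sequence, $z$ is homologous in $M[X]$ to a cycle $z'\in C(K[X])^{\otimes s}$.

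Let $L$ be obtained from $K[X]$ by adding all $d$-subsets of $X$. Then $M[X]\subseteq C(L)^{\otimes s}$, so $z'$ is a boundary in $C(L)^{\otimes s}$, again by Lemma~\ref{boundary}. The map $H_d(C(K[X]))\to H_d(C(L))$ is injective, because the two complexes agree in degree $d+1$. By \eqref{Kunneth} and the K\"unneth formula for $L$, the cycle $z'$ is already a boundary in $C(K[X])^{\otimes s}$. This proves the claim.

By the claim and Lemma~\ref{extension}, $\varphi$ extends to a splitting $\varphi:\Lambda\to M$ with $\mu\varphi(V)=V$. Let $\Lambda_e$ be the quotient of the complex $\Lambda$ by the span of the sets not containing $e$. Define $\mu_{i,e}:M\to\Lambda_e$ to be $\mu$ on the monomials of type $(i,e)$, and zero on all other monomials. This is a chain map. Indeed, no other monomial of $M$ has a monomial of type $(i,e)$ in its boundary. Also, if a vertex is deleted from the factor $e$ of a monomial of type $(i,e)$, then the product of the factors does not contain $e$.

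By locality, $\mu_{i,e}\varphi(X)=b_XX$ for all $X\supseteq e$, with scalars $b_X$. The chain map property gives $b_X=b_{X\setminus v}$ for $v\in X\setminus e$. Hence $b_V=b_e$. If the $i$-th factor is a single block, then
$$b_e=\frac{(d)_d}{(ds)_d}=\binom{ds}{d}^{-1}.$$
Otherwise $b_e=0$, since $\psi$ takes values in $C(K)\otimes C(K)$.

As $V$ is not $s$-colorable, $\mu$ vanishes on $C(K)^{\otimes s}$ in degree $|V|$. So the coefficient of $V$ in $\mu\varphi(V)$, which is $1$, is the sum of the numbers $b_V$ over all types $(i,e)$. Thus $\binom{ds}{d}$ is equal to $|\cS|$ times the number of single blocks. This gives both (a) and (b).
\end{proof}

\subsection{Proof of the main theorems}\label{Proof}

It remains to deal with the small nonfaces that Proposition~\ref{count} excludes. A \textbf{clique} is a set of vertices no two of which form a face of $K$; thus it is a clique in the graph of nonfaces.

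\begin{lem}\label{clique}
Let $K$ be a $d$-Leray complex which satisfies \eqref{hyp}. If there is a clique $Q=\{v_1,\ldots,v_s\}$ such that $F=V\setminus Q$ is a face, then $V$ is $s$-colorable.
\end{lem}

\begin{proof}
Let $K_i=\{Y\subseteq F:Y\cup v_i\in K\}$; this complex may omit some vertices of $F$. For $X\subseteq F$, there is a short exact sequence
$$0\longrightarrow\Lambda(X)\longrightarrow C(K[X\cup v_i])\longrightarrow C(K_i[X])\longrightarrow0,$$
where the last term is shifted up by one. Hence $H_j(C(K_i[X]))=0$ for $j\geq d$. So $M=C(K_1)\otimes\cdots\otimes C(K_s)$ satisfies $H_j(M[X])=0$ for $j>D$, where $D=(d-1)s$.

Let $X\subseteq F$ with $1\leq|X|\leq D+1$. By \eqref{hyp}, the set $X\cup Q$ contains a face with $|X|+1$ elements. A face meets $Q$ at most once, so this face is $X\cup v_i$ for some $i$. Then $C(K_i[X])=\Lambda(X)$ is acyclic, and so is $M[X]$. Therefore there is a splitting in $M$ defined on the subsets of $F$ with at most $D+1$ elements. By Lemma~\ref{extension}, $F=Y_1\cup\cdots\cup Y_s$ with $Y_i\in K_i$. The faces $Y_i\cup v_i$ cover $V$.
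\end{proof}

\begin{defn}
{\em A \textbf{crown} is a pair $(Q,Y)$ of disjoint sets such that $Q\neq\emptyset$, $Y$ is a minimal nonface, and $Q\cup y$ is a clique for every $y\in Y$. It is \textbf{small} if $|Y|\leq(d-1)(|Q|+1)$.}
\end{defn}

For a crown we have $\tau(Q\cup Y)=|Q|+1$. In a $d$-Leray complex with $d\geq2$, we have $|Y|\leq d+1$, so a crown is small unless $d=2$, $|Q|=1$ and $|Y|=3$.

\begin{proof}[Proof of Theorem~\ref{main2}]
We use induction on $s$. By Corollary~\ref{s=2}, we may assume that $s\geq3$. Suppose that $V$ is not $s$-colorable. If $d=1$, then Proposition~\ref{count}(a) applies with $\cS=\emptyset$ and gives a contradiction. So let $d\geq2$.

\medskip\noindent\textbf{Claim.} \textit{If $2\leq j\leq s$, $|R|\leq dj$ and $\tau(R)\geq j$, then $R$ contains a crown $(Q,Y)$ with $|Q|=j-1$.}\medskip

By \eqref{hyp}, we have $j<s$. We may assume that $R$ is minimal with $\tau(R)\geq j$. Then $\tau(R)=j$, and every vertex of $R$ lies in a cover of $R$ of size $j$. The complex $K[V\setminus R]$ satisfies \eqref{hyp} with $s-j$ in place of $s$. So $V\setminus R$ is $(s-j)$-colorable, and hence $R$ is not $j$-colorable.

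It follows that every cover $C$ of $R$ of size $j$ is a clique, since otherwise $C$ would be a union of $j-1$ faces. If $C'$ is another such cover, then the clique $C\setminus C'$ lies in the face $R\setminus C'$, so $|C\setminus C'|=1$. A family of $j$-sets which pairwise share $j-1$ elements either lies in a $(j+1)$-set or has a common $(j-1)$-subset. In the first case, $|R|=j+1$ and $R$ is a clique, so we may take any two of its vertices as $Y$ and the rest as $Q$. In the second case, let $Q$ be the common subset and $Y=R\setminus Q$. Then $Y\notin K$, and $Q\cup y$ is a cover of $R$ and a clique for every $y\in Y$. This proves the claim.

We now consider three cases.

(i) Suppose that there is a small crown. Choose one, $(Q,Y)$, with $|Q|$ maximal. Then $|Q|\leq s-2$. Otherwise, $Y$ together with $s-1$ vertices of $Q$ would violate \eqref{hyp}, since $s+d\leq ds+1$. Let $F=V\setminus(Q\cup Y)$. If $F$ contained a minimal nonface $Z$, then the claim would apply to $Q\cup Y\cup Z$ with $j=|Q|+2$. This would give a crown $(Q',Y')$ with $|Q'|=|Q|+1\geq2$, which is small, against our choice. So $F$ is a face. Then $V$ is $(|Q|+3)$-colorable, and hence $|Q|=s-2$.

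If $|Y|=2$, then Lemma~\ref{clique}, applied to the clique $Q\cup Y$, gives a contradiction. Let $|Y|\geq3$. The set $Y\cup F$ is not $2$-colorable, so it contains a set $X$ with $|X|\leq2d+1$ and $\tau(X)\geq2$. Since $F$ is a face, $|X\cap Y|\geq2$. Adding a vertex if necessary, we get $|X\cap Y|\geq3$ and $|X|\leq2d+2$. A face in $Q\cup X$ which avoids $Q$ misses at least $|Q|+2=s$ vertices of this set. A face which meets $Q$ misses at least $(|Q|-1)+3=s$ of them. So $\tau(Q\cup X)\geq s$. But $|Q\cup X|\leq s+2d\leq ds+1$, which contradicts \eqref{hyp}.

(ii) Suppose that there is no small crown and $d\geq3$. Then there is no crown at all. By the claim, $\tau(X)\leq1$ whenever $|X|\leq2d$. If some minimal nonface $e$ had fewer than $d$ elements, then it would meet every minimal nonface. So $V\setminus e$ would be a face, and $V$ would be $3$-colorable, which is impossible. Thus all nonfaces have at least $d$ elements, and no two nonfaces with $d$ elements are disjoint. Both parts of Proposition~\ref{count} apply, and they give $s|\cS|=(s-2)|\cS|=\binom{ds}{d}$. This is absurd.

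(iii) Suppose that there is no small crown and $d=2$. Then the graph $\cS$ of nonfaces with two elements has no triangle. If it had two disjoint edges, then the claim would give a crown $(Q,Y)$ on their four vertices, with $|Y|=3$. But then $Y$ would contain one of the two edges, so it would not be a minimal nonface. Hence Proposition~\ref{count}(a) applies, and $\cS$ is a star with $2s-1$ edges. Let $c$ be its center and $W$ its set of leaves.

The set $V\setminus c$ is not $(s-1)$-colorable. By induction, it contains a set $X$ with $|X|\leq2s-1$ and $\tau(X)\geq s-1$. If $y\in W\setminus X$, then $X\cup\{c,y\}$ violates \eqref{hyp}. So $X=W$. Every face in $W\cup c$ is either $\{c\}$ or a subset of $W$ with at most $s$ elements. Therefore $\tau(W\cup c)\geq s$, which again contradicts \eqref{hyp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $s=p-q+1$. The inequality $(d-1)p<d(q-1)$ says that $p\geq ds+1$. So every set $X$ with at most $ds+1$ vertices lies in a set with $p$ vertices, and hence $\tau(X)\leq p-q=s-1$. Now apply Theorem~\ref{main2}.
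\end{proof}

\end{document}
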